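\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,microtype}
\usepackage[hidelinks]{hyperref}
\calclayout
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C_1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\probto}{\xrightarrow{\PP}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Unif}{Unif}
\DeclareMathOperator{\Var}{Var}

\title[Mixing with infinite-variance features]{The scaling limit of random walk on a random intersection graph with infinite-variance features}
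\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We find the scaling limit of the lazy walk on the giant component of a random intersection graph whose feature weights have a regularly varying tail of index $-\beta$, with $1<\beta<2$. The mixing exponent is $1-1/\beta$, in place of the exponent $1/\beta$ known for $\beta>2$. On this time scale the walk converges to an explicit reversible Markov process on the largest feature cliques. We obtain limit laws for every low-lying eigenvalue, for the mixing time and for the whole total variation profile, from the worst and from a typical starting vertex. There is no cutoff in either case. The limiting chain explodes exactly when $\beta>3/2$. For typical starts we also treat lighter tails. Mixing takes polylogarithmic time when $\beta>2$, while for a tail asymptotic to a multiple of $x^{-2}$ the distance at time $n^u$ tends to $(1-2u)_+$.
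\end{abstract}
\maketitle

\section{Introduction}
Two random groups of size $s$ in a population of $n$ have about $s^2/n$ members in common. When the group sizes have infinite variance, the largest groups can have far more than $\sqrt n$ members. They then overlap, and they carry almost all edges of the affiliation graph. A random walk passes directly from one to another after about $n/s$ steps, so larger groups make it faster. This is the opposite of the finite-variance regime, where Koval~\cite{Ko} showed that the largest group is a trap and found the mixing time up to logarithmic factors. We determine the exact asymptotics of the walk when the variance is infinite.

We use the model of \cite{Ko}. For a constant $c>0$, give $m=\lfloor cn\rfloor$ features independent weights $W_j$ with the law of a variable $W\ge0$. Given the weights, each of $n$ vertices joins feature $j$ independently with probability
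\[
 p_j=\min\{1,w_j/n\},\qquad w_j=W_j/\sqrt c .
\]
Feature $j$ has member set $F_j$ and size $K_j$. The simple graph $G_n$ is the union of the complete graphs on the sets $F_j$. Unless stated otherwise,
\begin{equation}\label{eq:hyp}
 \bar F(x):=\PP(W>x)=x^{-\beta}\ell(x),\qquad 1<\beta<2,
\end{equation}
with $\ell$ slowly varying. Let $a_n$ satisfy $m\bar F(\sqrt c\,a_n)\to1$. Our time scale is
\[
 \theta_n=n/a_n=n^{1-1/\beta+o(1)} .
\]

The walk $X$ on the largest component $\cC$ stays put with probability $1/2$ and otherwise moves to a uniform neighbor. Its transition matrix is $P$. Its stationary law is $\pi(v)=d(v)/\vol(\cC)$, where $d(v)$ is the degree and $\vol$ is the sum of degrees. Let $0=\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of $I-P$, let $\trel=1/\lambda_2$, and put
\[
 D^{(n)}(l)=\max_{v\in\cC}\|P^l(v,\cdot)-\pi\|_{\TV},\qquad
 \tmix(\varepsilon)=\min\{l:D^{(n)}(l)\le\varepsilon\}.
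\]
We write $K_n^*$ for the largest feature size and $\bar d_n$ for the average degree of $G_n$.

To describe the limit, let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$. We number the features by decreasing weight and realize the order statistics as $W_j=\bar F^{\leftarrow}(\Gamma_j/\Gamma_{m+1})$, where $\bar F^{\leftarrow}(y)=\inf\{x\ge0:\bar F(x)\le y\}$. Convergence in probability refers to this coupling. Without it, our limits hold jointly in distribution. For $i,j\in\NN=\{1,2,\ldots\}$ set
\begin{equation}\label{eq:rates}
 x_i=\Gamma_i^{-1/\beta},\qquad Z=\sum_i x_i^2,\qquad
 \mu_i=\frac{x_i^2}{Z},\qquad q_{ij}=\frac{x_j^2}{2(x_i+x_j)} .
\end{equation}
Almost surely $Z<\infty$ and $\sum_ix_i=\infty$. The rates have a simple meaning. On the scale $\theta_n$, a walk in $F_i$ meets members of $F_j$ at rate $x_j/2$. From such a member it continues in $F_j$ with probability $x_j/(x_i+x_j)$. Consider the Dirichlet form
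\begin{equation}\label{eq:form}
 \cQ(g)=\sum_{i<j}\mu_iq_{ij}(g_i-g_j)^2
\end{equation}
on the domain of all $g\in\ell^2(\mu)$ for which the sum is finite. Let $L\ge0$ be its operator and $H_t=e^{-tL}$ its transition function. We shall see that $L$ has discrete spectrum $0=\Lambda_1<\Lambda_2\le\cdots$. For $t>0$ the law $H_t(i,\cdot)$ converges in total variation as $i\to\infty$, and we call its limit $H_t(\infty,\cdot)$. Define
\[
 D_i(t)=\|H_t(i,\cdot)-\mu\|_{\TV},\qquad D(t)=\sup_iD_i(t),\qquad
 T(\varepsilon)=\inf\{t>0:D(t)\le\varepsilon\}.
\]

\begin{theorem}[Mixing and relaxation]\label{thm:main}
Assume \eqref{eq:hyp}. For fixed $t>0$, $0<\varepsilon<1$ and $k\ge2$,
\begin{equation}\label{eq:main}
 D^{(n)}(\lfloor t\theta_n\rfloor)\probto D(t),\qquad
 \frac{\tmix(\varepsilon)}{\theta_n}\probto T(\varepsilon),\qquad
 \theta_n\lambda_k\probto\Lambda_k .
\end{equation}
Almost surely $T$ is positive, finite and strictly decreasing on $(0,1)$. Thus there is no cutoff, and both $\tmix(\varepsilon)$ and $\trel$ are $n^{1-1/\beta+o_{\PP}(1)}$. Moreover, for each $\delta>0$, with high probability
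\begin{equation}\label{eq:bounds}
 2-\delta\le\frac{\bar d_n\trel}{K_n^*}\le4+\delta,\qquad
 2\log\frac1{2\varepsilon}-\delta\le\frac{\bar d_n\tmix(\varepsilon)}{K_n^*}\le4\log\frac1\varepsilon+\delta .
\end{equation}
\end{theorem}

Together with \cite{Ko}, this shows that the mixing exponent of the supercritical model is $\min\{1/\beta,\,1-1/\beta\}$ for every $\beta>1$ other than $2$. For instance, Pareto weights with $\beta=3/2$ and with $\beta=3$ both give the exponent $1/3$, by different mechanisms. For $\beta<1$ some feature contains every vertex with high probability.

\subsection*{The walk from a typical vertex}
The \emph{label} $\iota(v)$ of a vertex $v\in\cC$ is the least $j$ with $v\in F_j$. The law $\PP_v$ is that of the walk from $v$ on the realized graph.

\begin{theorem}[Scaling limit]\label{thm:limit}
Assume \eqref{eq:hyp} and fix $i\in\NN\cup\{\infty\}$. Let $v_n$ be uniform in $F_i$ if $i$ is finite, and uniform in $\cC$ if $i=\infty$. For $0=t_0<t_1<\cdots<t_k$ and $j_1,\ldots,j_k\in\NN$, with $j_0=i$,
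\[
 \PP_{v_n}\bigl(\iota(X_{\lfloor t_a\theta_n\rfloor})=j_a\text{ for }1\le a\le k\bigr)
 \probto\prod_{a=1}^kH_{t_a-t_{a-1}}(j_{a-1},j_a).
\]
Also $\|P^{\lfloor t\theta_n\rfloor}(v_n,\cdot)-\pi\|_{\TV}\probto D_i(t)$ for every $t>0$. The function $D_\infty$ is continuous, decreases from $1$ to $0$, and is strictly decreasing while positive.
\end{theorem}

So a typical start also mixes on the scale $\theta_n$, with a random profile and no cutoff. The next theorem shows how this ends at $\beta=2$.

\begin{theorem}[Lighter tails]\label{thm:light}
Let $v_n$ be uniform in $\cC$.
\begin{enumerate}
\item[(a)] If $1<\EE W^2<\infty$, then $\|P^{\lceil(\log n)^8\rceil}(v_n,\cdot)-\pi\|_{\TV}\probto0$.
\item[(b)] If $\bar F(x)\sim c_0x^{-2}$ with $c_0>0$, then for every $u>0$,
\[
 \|P^{\lfloor n^u\rfloor}(v_n,\cdot)-\pi\|_{\TV}\probto(1-2u)_+ .
\]
\end{enumerate}
\end{theorem}

The exponent from a typical start therefore rises to $1/2$ as $\beta\uparrow2$ and then drops to zero. In case (b) it equals $(1-\varepsilon)/2$, which takes every value in the gap. Section~\ref{sec:explosion} describes a second transition, at $\beta=3/2$, which the exponent does not detect. We do not treat $\beta=1$, or the worst-case limit law for $\beta\ge2$. The power $8$ in (a) is not claimed to be optimal.

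\subsection*{Relation to previous work}
The closest result is that of Koval~\cite{Ko}. For $\beta>2$ and $\EE W^2>1$ he proved that $\tmix(\varepsilon)$ lies between constant multiples of $K_n^*$ and $K_n^*(\log n)^8$. His lower bound has the form \eqref{eq:bounds}, since $\bar d_n\to\EE W^2$ in that regime. We use his Poincar\'e inequality for a sparse spanning graph, which rests on \cite{KRS}, to control the smallest features. Earlier work on walks in intersection graphs concerns homogeneous models \cite{BJRy,NRS}. We know of no previous determination of the mixing time for $\beta<2$. On the Erd\H os--R\'enyi giant the worst-case mixing time has order $(\log n)^2$ \cite{BKW,FR}, and a typical start gives cutoff at a multiple of $\log n$ \cite{BLPS}.

Limits on $\NN\cup\{\infty\}$ also arise for trap models, as the K-processes of Fontes and Mathieu \cite{FM,JLT}. There the next deep trap is chosen independently of the present one. The rates \eqref{eq:rates} do not have this product form. They are those of an independence sampler with Barker's acceptance rule \cite{Ba} and a proposal measure of infinite mass. We compare it with the Metropolis sampler, using the eigenbasis found by Liu~\cite{Liu} in the finite case. Our passage from forms to spectra follows the method of Mosco and of Kuwae and Shioya \cite{Mo,KS}, and we use Nash's argument as in \cite{DSC}. Convergence of mixing times was derived from convergence of heat kernels in \cite{CHK}. The use of a stopping time in Section~\ref{sec:light} is in the spirit of \cite{BHP}.

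\section{Large features and their intersections}\label{sec:geometry}

For $f:\cC\to\mathbb R$ let $\cE(f)$ be the sum of $(f(u)-f(v))^2$ over the edges of $\cC$. We begin with the input from \cite{Ko}.

\begin{lemma}\label{lem:koval}
Suppose that $\EE W<\infty$ and $1<\EE W^2\le\infty$. There is a constant $C$ such that with high probability $|\cC|\ge n/C$, all other components have at most $C\log n$ vertices, each vertex carries at most $C\log n$ features, and
\begin{equation}\label{eq:poincare}
 \min_{z}\sum_{v\in\cC}(f(v)-z)^2\le C(\log n)^6\,\cE(f)\qquad\text{for all }f.
\end{equation}
\end{lemma}

\begin{proof}
We recall the proof of \cite[Proposition 4.1]{Ko}, to check that it does not need a finite second moment. Lemma 4.2 of \cite{Ko} concerns a graph on $n$ vertices with degrees $O(\log n)$ and a component of size $\Theta(n)$, to which $\Theta(n)$ independent uniform edges are added. It states that with high probability the enlarged component satisfies \eqref{eq:poincare} and all others have $O(\log n)$ vertices.

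Take the features in their original independent order. Choose $q<1$ and a continuity point $B$ of $\bar F$ with $q\EE[W^2;W\le B]>1$. The first $\lfloor qm\rfloor$ features with weights above $B$ discarded generate a linear component with high probability. This is the giant-component theorem for bounded kernels \cite{BJR}, applied as in \cite[Section 2]{Ko}. Among the last $m-\lfloor qm\rfloor$ features, $\Theta(n)$ have size two, and given the sizes these are independent uniform pairs. Replace every other clique by a path. Since $\sum_jp_j=O(1)$ with high probability, a Chernoff bound shows that each vertex carries $O(\log n)$ features. The quoted lemma now applies. It yields a subgraph of $G_n$ with the same components, and restoring edges can only increase $\cE$.
\end{proof}

Convergence in probability can be checked along subsequences. Along a suitable one, the event of Lemma~\ref{lem:koval} has conditional probability tending to one for almost every $\Gamma$. We therefore fix a typical $\Gamma$ and argue conditionally on it. Constants denoted by $C$ may depend on $\Gamma$ and may change from line to line.

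Assume \eqref{eq:hyp} until the end of Section~\ref{sec:explosion}. The function $\bar F^{\leftarrow}$ is regularly varying at zero with index $-1/\beta$, and $\Gamma_j\sim j$. Hence $w_j/a_n\to x_j$ for each $j$. For every $\eta>0$ and large $n$, Potter's bounds \cite[Theorem 1.5.6]{BGT} give
\begin{equation}\label{eq:potter}
 w_j\le C_\eta a_nj^{-1/\beta+\eta}\quad(j\le m),\qquad
 w_j\ge C_\eta^{-1}a_nj^{-1/\beta-\eta}\quad(j\le n/\log n).
\end{equation}
In particular $p_j=w_j/n$, the sequence $(w_j/a_n)_j$ converges to $(x_j)_j$ in $\ell^2$, and $\sum_jw_j\le n^{1+o(1)}=o(a_n^2)$. For fixed $\delta>0$, summation also gives, uniformly in $n^\delta\le s\le n^{1/\beta-\delta}$,
\begin{equation}\label{eq:sums}
 \sum_{w_j>s}p_j=n^{o(1)}s^{1-\beta},\qquad
 \frac1n\sum_{w_j\le s}w_j^2\le n^{o(1)}s^{2-\beta}.
\end{equation}

Put $\alpha=(\beta-1)(2-\beta)/4$, and call feature $j$ \emph{large} if $w_j>n^\alpha$. Let $U_r=F_1\cup\cdots\cup F_r$ and $V_j=F_j\setminus U_{j-1}$. For distinct $i,j\le r$, let $F^r_{ij}$ consist of the vertices that carry $i$ and $j$ and no other feature of index at most $r$. Finally set
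\[
 c^n_{ij}=\frac n{a_n^3}\,|F_i\cap F_j|\,\frac{K_iK_j}{K_i+K_j},\qquad
 c_{ij}=\frac{x_i^2x_j^2}{x_i+x_j}=2Z\mu_iq_{ij},
\]
with $c^n_{ij}=0$ if the features do not meet.

\begin{lemma}\label{lem:geometry}
There is $M=M(\beta)$ such that the following hold with high probability.
\begin{enumerate}
\item[(i)] Uniformly over large features, $K_j\sim|V_j|\sim w_j$ and $F_j\subseteq\cC$. All other features have $K_j\le2n^\alpha$.
\item[(ii)] No vertex carries more than $M$ large features, and no two vertices share more than $M$ features.
\end{enumerate}
For fixed distinct $i,j\le r$ we also have, in probability:
\begin{enumerate}
\item[(iii)] $\vol(\cC)\sim n\bar d_n\sim Za_n^2$, $\pi(V_i)\to\mu_i$, and $\|\pi(\cdot\mid V_i)-\Unif(F_i)\|_{\TV}\to0$.
\item[(iv)] $|F_i\cap F_j|\sim|F^r_{ij}|\sim x_ix_ja_n^2/n$, and $\sum_{h\ne i}|c^n_{ih}-c_{ih}|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
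Both $K_j$ and $|V_j|$ are binomial. For a large feature their means are $(1+o(1))w_j$, because \eqref{eq:sums} gives $\sum_{w_j>n^\alpha}p_j=o(1)$. Chernoff bounds and Lemma~\ref{lem:koval} prove (i). A given vertex carries $M$ large features with probability at most $n^{-M\alpha(\beta-1)+o(1)}$. A given pair shares $M$ features with probability at most $(\sum_jp_j^2)^M=n^{-2M(1-1/\beta)+o(1)}$. This proves (ii).

The sum of all degrees is at most $\sum_jK_j^2$. Since $\EE K_j^2\le w_j+w_j^2$, the features that are not large contribute $o(a_n^2)$ in mean. Thus $\sum_jK_j^2\sim Za_n^2$. Conversely, every degree in $V_i$ is at least $K_i-1$, so $\vol(V_i)\ge(x_i^2-o(1))a_n^2$. The constants $x_i^2$ add up to $Z$, so each of these lower bounds is asymptotically sharp. This gives (iii).

The two counts in (iv) are binomial with means asymptotic to $x_ix_ja_n^2/n$, which diverges. Hence $c^n_{ih}\to c_{ih}$ for each $h$. For $R\ge i$,
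\[
 \EE\sum_{h>R}c^n_{ih}\le\frac n{a_n^3}\sum_{h>R}\EE\bigl[K_h|F_i\cap F_h|\bigr]
 \le\frac{w_i}{a_n^3}\sum_{h>R}(w_h+w_h^2)\longrightarrow x_i\sum_{h>R}x_h^2 .
\]
Letting $R\to\infty$ completes the proof.
\end{proof}

Extend functions on $\cC$ by zero, and let $\bar f_j$ be the average of $f$ on $F_j$. The energy of the clique on $F_j$ is
\begin{equation}\label{eq:star}
 \cE_j(f):=\sum_{\{u,v\}\subseteq F_j}(f(u)-f(v))^2=K_j\min_z\sum_{v\in F_j}(f(v)-z)^2,
\end{equation}
and the minimum is attained at $\bar f_j$. By (ii),
\begin{equation}\label{eq:mult}
 \cE(f)\le\sum_j\cE_j(f)\le M\cE(f).
\end{equation}
The rescaled Dirichlet form of the walk is
\begin{equation}\label{eq:Qn}
 \cQ_n(f):=\theta_n\langle f,(I-P)f\rangle_\pi=\frac{\theta_n\cE(f)}{2\vol(\cC)}
 =\frac{1+o_\PP(1)}{2Z}\,\frac n{a_n^3}\,\cE(f).
\end{equation}

\section{The limiting chain}\label{sec:chain}

Write $S_k=\sum_{j\le k}x_j$ and $Z_k=\sum_{j>k}x_j^2$. The form $\cQ$ is closed by Fatou's lemma. Its domain contains the constants and all finitely supported functions, so $H_t$ is a Markov semigroup that is reversible for $\mu$. We shall use repeatedly that
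\begin{equation}\label{eq:compare}
 x_j/4\le q_{ij}\le x_j/2\qquad(j<i).
\end{equation}

\begin{lemma}\label{lem:spectrum}
The eventually constant functions form a core for $\cQ$. The spectrum of $L$ is discrete, and
\begin{equation}\label{eq:gamma}
 \gamma_k/4\le\Lambda_{k+1}\le\gamma_k/2,\qquad\text{where }\gamma_k=S_{k-1}+Z_{k-1}/x_k .
\end{equation}
For every summable signed measure $\nu$ of total mass zero, and for $j\ne i$,
\begin{equation}\label{eq:doeblin}
 \|\nu H_t\|_1\le e^{-tZ/(4x_1)}\|\nu\|_1,\qquad H_t(j,i)\le tx_i/2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\widetilde\cQ(g)=\sum_{i<j}x_i\mu_j(g_i-g_j)^2$. Reversibility and \eqref{eq:compare} give $\widetilde\cQ/4\le\cQ\le\widetilde\cQ/2$. The functions
\[
 e_k=\Bigl(\frac Z{x_k^2Z_kZ_{k-1}}\Bigr)^{1/2}\bigl(Z_k\one_{\{k\}}-x_k^2\one_{\{k+1,k+2,\ldots\}}\bigr),\qquad k\ge1,
\]
are orthonormal and have mean zero. With the constants they span every $\one_{\{k\}}$, so together they form a basis of $\ell^2(\mu)$. Put $\hat g_k=\langle g,e_k\rangle_\mu$, and let $m_i$ be the $\mu$-average of $g$ over $\{j>i\}$. Parseval's identity on this set gives
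\[
 \sum_{j>i}\mu_j(g_i-g_j)^2=\frac{Z_i}Z(g_i-m_i)^2+\sum_{k>i}\hat g_k^2
 =\frac{Z_{i-1}}{x_i^2}\,\hat g_i^2+\sum_{k>i}\hat g_k^2 .
\]
Multiply by $x_i$ and sum to obtain
\begin{equation}\label{eq:diagonal}
 \widetilde\cQ(g)=\sum_k\gamma_k\hat g_k^2 .
\end{equation}
The numbers $\gamma_k=\sum_jx_j\min\{1,x_j/x_k\}$ increase to infinity. Discreteness and \eqref{eq:gamma} follow from min--max. Truncating the expansion of $g$ proves the core property.

Set $b=Z/(4x_1)$. Then $q_{ij}\ge b\mu_j$ for all $i\ne j$. Thus $\cQ-b\Var_\mu$ is a Dirichlet form with the same domain. Its semigroup $H'_t$ commutes with the projection onto constants, so $H_t(i,j)=e^{-bt}H'_t(i,j)+(1-e^{-bt})\mu_j$. This proves the first bound in \eqref{eq:doeblin}. Next, $\one_{\{i\}}$ is in the domain of $L$, and $-L\one_{\{i\}}$ is at most $\sup_jq_{ji}\le x_i/2$ everywhere. The identity $H_t\one_{\{i\}}-\one_{\{i\}}=-\int_0^tH_sL\one_{\{i\}}\,ds$ gives the second bound.
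\end{proof}

The next lemma will show that there is only one way to enter the chain from the small features.

\begin{lemma}\label{lem:infinity}
If $\phi$ is a bounded eigenfunction of $L$, then $\phi_i$ converges as $i\to\infty$.
\end{lemma}

\begin{proof}
Let $L\phi=\Lambda\phi$ and $A=\|\phi\|_\infty$. Fix $R$. For $i>R$ put $k_i=\sum_{j\le R}q_{ij}$, and define a probability vector on $\{1,\ldots,R\}$ by $\nu_i(j)=q_{ij}/k_i$. By \eqref{eq:compare},
\begin{equation}\label{eq:nu}
 k_i\ge\frac{S_R}4,\qquad \frac{x_j}{2S_R}\le\nu_i(j)\le\frac{2x_j}{S_R}.
\end{equation}
We claim that $\phi_i\le b:=\sup_{h>R}\nu_h(\phi)+4\Lambda A/S_R$ for all $i>R$. The function $g=(\phi-b)_+\one_{\{R+1,R+2,\ldots\}}$ is in the form domain. Pairs of indices above $R$ make a nonnegative contribution to $\cQ(\phi,g)$. Therefore
\[
 \Lambda\sum_{i>R}\mu_ig_i\phi_i=\cQ(\phi,g)\ge\sum_{i>R}\mu_ig_ik_i\bigl(\phi_i-\nu_i(\phi)\bigr).
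\]
Wherever $g_i>0$ we have $k_i(\phi_i-\nu_i(\phi))>\Lambda A\ge\Lambda\phi_i$. Hence $g=0$, which is the claim. The same bound applies to $-\phi$.

Let $\omega_r=\sup_{i,j>r}|\phi_i-\phi_j|$, and take $r<R$. By \eqref{eq:nu}, each $\nu_i$ is the average of the fixed vector $(x_j/S_R)_{j\le R}$ and a probability vector with mass at most $4S_r/S_R$ on $\{1,\ldots,r\}$. It follows that
\[
 \omega_R\le\sup_{i,h>R}|\nu_i(\phi)-\nu_h(\phi)|+\frac{8\Lambda A}{S_R}
 \le\frac{\omega_r}2+\frac{8A(S_r+\Lambda)}{S_R}.
\]
Let $R\to\infty$ and then $r\to\infty$. Since $S_R\to\infty$, we get $\lim\omega_r\le\frac12\lim\omega_r$, so this limit is zero.
\end{proof}

\section{Convergence of the walk}\label{sec:convergence}

Write $h^n_l(u,v)=P^l(u,v)/\pi(v)$ and $h_t(i,j)=H_t(i,j)/\mu_j$. We use one estimate from the next section. By Proposition~\ref{prop:nash}, there are constants $C,\kappa$ such that with high probability
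\begin{equation}\label{eq:ultra}
 h^n_l(u,v)\le C(1+\theta_n/l)^\kappa\qquad(l\ge2,\ u,v\in\cC).
\end{equation}
Call a deterministic sequence of graphs \emph{regular} if it satisfies \eqref{eq:ultra} and all conclusions of Lemmas~\ref{lem:koval} and~\ref{lem:geometry}, with ordinary limits. Every subsequence of $(G_n)$ has a further subsequence that is almost surely regular.

\begin{lemma}\label{lem:mosco}
The following hold along a regular sequence.
\begin{enumerate}
\item[(a)] Suppose that $\|f_n\|_\infty$ and $\cQ_n(f_n)$ are bounded, and that the average of $f_n$ on $F_i$ tends to $g_i$ for every $i$. Then
\[
 \sum_v\pi(v)|f_n(v)-g_{\iota(v)}|\to0,\qquad\cQ(g)\le\liminf_n\cQ_n(f_n).
\]
\item[(b)] For eventually constant $g$, let $f_n(v)=\sum_{j:v\in F_j}K_jg_j\big/\sum_{j:v\in F_j}K_j$. Then $\cQ_n(f_n)\to\cQ(g)$ and $\|f_n\|_{\ell^2(\pi)}\to\|g\|_{\ell^2(\mu)}$.
\end{enumerate}
\end{lemma}

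\begin{proof}
Write $f=f_n$. For a finite set $I$ of indices and real numbers $y_j$ we use the identity
\begin{equation}\label{eq:variance}
 \min_z\sum_{j\in I}K_j(z-y_j)^2=\frac{\sum_{i,j\in I,\ i<j}K_iK_j(y_i-y_j)^2}{\sum_{j\in I}K_j}.
\end{equation}

(a) The variance of $f$ under $\Unif(F_i)$ is $\cE_i(f)/K_i^2$. By \eqref{eq:mult} and \eqref{eq:Qn} it is $O(a_n/n)=o(1)$. Lemma~\ref{lem:geometry}(iii) and boundedness give the first limit. Now fix $r$. For distinct $i,j\le r$, \eqref{eq:star} shows that the pairs inside $F_i\cap F_j$ have energy at most $|F_i\cap F_j|\,\cE_i(f)/K_i=o(1)\cE_i(f)$. These are the only pairs counted more than once in $\sum_{i\le r}\cE_i(f)$. Hence
\begin{align*}
 (1+o(1))\cE(f)&\ge\sum_{i\le r}K_i\sum_{v\in F_i}(f(v)-\bar f_i)^2\\
 &\ge\sum_{i<j\le r}|F^r_{ij}|\frac{K_iK_j}{K_i+K_j}(\bar f_i-\bar f_j)^2,
\end{align*}
where we applied \eqref{eq:variance} at each vertex of $F^r_{ij}$. Use Lemma~\ref{lem:geometry}(iv) and \eqref{eq:Qn}, and let $r\to\infty$.

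(b) The value $f(v)$ is the minimizer in \eqref{eq:variance} for the features of $v$, with $y=g$. Therefore
\[
 \cE(f)\le\sum_{v\in\cC}\ \sum_{j:v\in F_j}K_j(f(v)-g_j)^2\le\frac{a_n^3}n\sum_{i<j}c^n_{ij}(g_i-g_j)^2 .
\]
Only finitely many values of $i$ contribute to the last sum. Lemma~\ref{lem:geometry}(iv) thus gives $\limsup\cQ_n(f)\le\cQ(g)$. The same display shows that $K_i^2(\bar f_i-g_i)^2=O(a_n^3/n)$, so $\bar f_i\to g_i$. Since $\|f\|_\infty\le\|g\|_\infty$, part (a) finishes the proof.
\end{proof}

\begin{proposition}\label{prop:kernel}
The eigenfunctions of $L$ are bounded, and $h$ extends to a continuous function on $(0,\infty)\times(\NN\cup\{\infty\})^2$. For each $k$ we have $\theta_n\lambda_k\probto\Lambda_k$. For $0<t_0<t_1<\infty$,
\begin{equation}\label{eq:kernel}
 \max_{t_0\le l/\theta_n\le t_1}\ \sum_{u,v}\pi(u)\pi(v)\bigl|h^n_l(u,v)-h_{l/\theta_n}(\iota(u),\iota(v))\bigr|\probto0 .
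\end{equation}
\end{proposition}

\begin{proof}
It suffices to show that each regular sequence has a subsequence along which the limits hold. The map $g\mapsto f_n$ in Lemma~\ref{lem:mosco}(b) is linear, and the eventually constant functions are a core. Polarization and min--max therefore give $\limsup\theta_n\lambda_k\le\Lambda_k$.

Let $(\phi^n_k)$ be an orthonormal eigenbasis of $I-P$, so that
\begin{equation}\label{eq:expansion}
 h^n_l(u,v)=\sum_k(1-\lambda_k)^l\phi^n_k(u)\phi^n_k(v),\qquad0\le\lambda_k\le1 .
\end{equation}
Taking $u=v$ and $l=\lceil\theta_n\rceil$ in \eqref{eq:ultra} shows that $\|\phi^n_k\|_\infty$ stays bounded for each $k$. Pass to a subsequence on which $\theta_n\lambda_k\to\Lambda'_k$ and the average of $\phi^n_k$ on $F_i$ tends to a limit $\phi_k(i)$, for all $k$ and $i$. By Lemma~\ref{lem:mosco}(a), the $\phi_k$ are orthonormal in $\ell^2(\mu)$, and
\[
 \cQ\Bigl(\sum_{k\le N}z_k\phi_k\Bigr)\le\sum_{k\le N}\Lambda'_kz_k^2\qquad(z\in\mathbb R^N).
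\]
Min--max now gives $\Lambda_N\le\Lambda'_N$, so $\Lambda'_N=\Lambda_N$ for all $N$. Inductively, $\phi_k$ is orthogonal to eigenfunctions for $\Lambda_1,\ldots,\Lambda_{k-1}$ and has energy at most $\Lambda_k$. It is therefore an eigenfunction for $\Lambda_k$. Thus the bounded functions $\phi_k$ form an eigenbasis, and
\begin{equation}\label{eq:limitexpansion}
 h_t(i,j)=\sum_ke^{-t\Lambda_k}\phi_k(i)\phi_k(j).
\end{equation}

For $l\ge t_0\theta_n$ and large $n$, \eqref{eq:ultra} gives
\[
 \sum_{k>N}(1-\lambda_k)^l\phi^n_k(v)^2\le(1-\lambda_{N+1})^{\lfloor l/2\rfloor}h^n_{\lceil l/2\rceil}(v,v)
 \le C_{t_0}\bigl(e^{-t_0\Lambda_{N+1}/2}+o(1)\bigr).
\]
Average finitely many of the terms over $v\in F_i$ and pass to the limit. This gives $\sum_{k>N}e^{-t\Lambda_k}\phi_k(i)^2\le C_{t_0}e^{-t_0\Lambda_{N+1}/2}$ for all $i$ and all $t\ge t_0$. By Cauchy--Schwarz, the tails of \eqref{eq:expansion} and \eqref{eq:limitexpansion} are uniformly small. Lemma~\ref{lem:infinity} gives the continuous extension, and Lemma~\ref{lem:mosco}(a), applied term by term, gives \eqref{eq:kernel}.
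\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:kernel}, $H_t(\infty,\cdot)$ exists, the functions $D$ and $D_\infty$ are continuous on $(0,\infty)$, and $D_\infty\le D$. The bounds \eqref{eq:doeblin} give
\[
 D(t)\le e^{-tZ/(4x_1)},\qquad D(t+s)\le e^{-sZ/(4x_1)}D(t),
\]
and the same inequalities for $D_\infty$. They also give $D_\infty(t)\ge\sum_{i\le r}(\mu_i-tx_i/2)$ for every $r$. So both functions decrease from $1$ to $0$, strictly while they are positive. This proves the stated properties of $T$ and $D_\infty$.

Let $l_n/\theta_n\to t>0$. It follows from \eqref{eq:kernel} that
\begin{equation}\label{eq:average}
 \sum_u\pi(u)\Bigl|\,\|P^{l_n}(u,\cdot)-\pi\|_{\TV}-D_{\iota(u)}(t)\Bigr|\probto0 .
\end{equation}
Since $\pi(V_i)\to\mu_i>0$ for every $i$, we get $D^{(n)}(l_n)\ge D(t)-o_\PP(1)$. For the reverse bound fix $0<s<t$ and put $l'=\lfloor s\theta_n\rfloor$. For every starting vertex $v$,
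\[
 \|P^{l_n}(v,\cdot)-\pi\|_{\TV}\le\sum_uP^{l'}(v,u)\,\|P^{l_n-l'}(u,\cdot)-\pi\|_{\TV}.
\]
By \eqref{eq:ultra}, $P^{l'}(v,\cdot)\le C_s\pi$ uniformly in $v$. Applying \eqref{eq:average} at time $t-s$ gives $D^{(n)}(l_n)\le D(t-s)+o_\PP(1)$. Let $s\to0$. This proves the first limit in \eqref{eq:main}. The second follows by monotonicity, and the third is in Proposition~\ref{prop:kernel}.

Finally, Lemma~\ref{lem:geometry} gives $K_n^*/(\bar d_n\theta_n)\probto x_1/Z=1/\gamma_1$. We have $\gamma_1/4\le\Lambda_2\le\gamma_1/2$ by \eqref{eq:gamma}. Testing against the bounded eigenfunction $\phi_2$ shows that $2D(t)\ge e^{-\Lambda_2t}$. Hence $\frac12e^{-\gamma_1t/2}\le D(t)\le e^{-\gamma_1t/4}$, and \eqref{eq:bounds} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $l_n/\theta_n\to t>0$ and set
\[
 \Delta_n(v,i)=\sum_y\bigl|P^{l_n}(v,y)-\pi(y)h_t(i,\iota(y))\bigr| .
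\]
We show that $\Delta_n(v_n,i)\probto0$. This implies convergence of the distance to $D_i(t)$. It also says that the law of $X_{l_n}$, restricted to $V_j$, is asymptotically $H_t(i,j)\Unif(F_j)$. The finite-dimensional limits then follow by the Markov property and induction.

For finite $i$, the claim follows from \eqref{eq:kernel} and Lemma~\ref{lem:geometry}(iii). Let $i=\infty$, and fix $0<s<t/4$ and integers $r<R<R'$. Let $\tau\ge0$ be the hitting time of $U_R$, and let $\tau'$ be the first time after $\tau$ at which the walk has moved. We need three estimates.

First, $\tau'-\tau$ is geometric with mean two. By \eqref{eq:ultra} at time $\lfloor s\theta_n\rfloor$,
\begin{equation}\label{eq:quick}
 \max_v\PP_v(\tau'>2s\theta_n)\le C_s\,\pi(\cC\setminus U_R)+o_\PP(1)=C_sZ_R/Z+o_\PP(1).
\end{equation}

Second, start the walk at a uniform vertex of $G_n$, leaving it at rest if the vertex is isolated. Let $X'$ be the lazy walk from the same vertex on the graph generated by the features $j>R$. A vertex outside $U_R$ has the same neighbors in both graphs. So we may take $X=X'$ up to and including time $\tau$. The path of $X'$ is independent of $F_1,\ldots,F_R$, and membership in these sets is independent and identically distributed across vertices. Hence the first vertex of this path in $U_R$, if there is one, lies in $U_r$ with probability $\PP(v\in U_r)/\PP(v\in U_R)\to S_r/S_R$. Since $|\cC|\ge n/C$ with high probability,
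\begin{equation}\label{eq:entrance}
 \EE\bigl[\PP_{v_n}(X_\tau\in U_r)\bigr]\le CS_r/S_R+o(1).
\end{equation}

Third, let $y\in U_R\setminus U_r$ and $I=\{j\le R':y\in F_j\}$. All indices in $I$ exceed $r$, and $\sum_{j\in I}K_j\ge(x_R-o(1))a_n$. The sets $F_j$, $j\in I$, overlap in $o(a_n)$ vertices. The other features of $y$ supply at most $(Mx_{R'}+o(1))a_n$ neighbors, by Lemmas~\ref{lem:koval} and~\ref{lem:geometry}. Given $\tau'$ and $X_\tau=y$, the vertex $X_{\tau'}$ is a uniform neighbor of $y$. Its law is thus within total variation distance $Mx_{R'}/x_R+o_\PP(1)$ of a mixture of the laws $\Unif(F_j)$, $r<j\le R'$.

Now apply the strong Markov property at $\tau'$, and use \eqref{eq:kernel} for these finitely many initial laws. Uniformly in $v$, we obtain
\begin{align*}
 \Delta_n(v,\infty)\le{}&C_t\Bigl(\PP_v(\tau'>2s\theta_n)+\PP_v(X_\tau\in U_r)+\frac{Mx_{R'}}{x_R}\Bigr)\\
 &+\sup_{j>r,\ k\ge1,\ |t'-t|\le3s}|h_{t'}(j,k)-h_t(\infty,k)|+o_\PP(1).
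\end{align*}
The left side is bounded. Take expectations at $v=v_n$ and use \eqref{eq:quick} and \eqref{eq:entrance}. Let $n$, $R'$ and $R$ tend to infinity in this order. Only the supremum remains, and it tends to zero as $r\to\infty$ and $s\to0$ by the continuity of $h$.
\end{proof}

\section{A Nash inequality}\label{sec:nash}

\begin{proposition}\label{prop:nash}
There are constants $C,\kappa$ such that with high probability, for all $f:\cC\to\mathbb R$ and $0<u\le1$,
\begin{equation}\label{eq:nash}
 \|f\|_{\ell^2(\pi)}^2\le u\,\cQ_n(f)+Cu^{-\kappa}\|f\|_{\ell^1(\pi)}^2 ,
\end{equation}
and \eqref{eq:ultra} holds.
\end{proposition}

The idea is to bound a function on each clique through its overlap with larger cliques. Put
\[
 N_j(f)=K_j\sum_{v\in F_j}f(v)^2=\cE_j(f)+K_j^2\bar f_j^2,\qquad N(f)=\sum_jN_j(f).
\]
Then $\sum_vd(v)f(v)^2\le N(f)$. We work on the events of Lemma~\ref{lem:koval} and Lemma~\ref{lem:geometry}(i)--(ii).

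\begin{lemma}\label{lem:transfer}
Let $\cA$ and $\cB$ be disjoint deterministic families of large features, with $w_i\le w_j$ for all $i\in\cA$ and $j\in\cB$. Set
\[
 \rho=\sum_{j\in\cB}p_j,\qquad\sigma=(\log n)^2+\frac1n\sum_{i\in\cA}w_i^2,
\]
and suppose that $\rho w_i\ge(\log n)^2$ for all $i\in\cA$. Outside a further event of probability at most $2me^{-(\log n)^2/16}$, every $f$ satisfies
\begin{equation}\label{eq:transfer}
 \sum_{i\in\cA}N_i(f)\le\frac C\rho\Bigl(\cE(f)+\sigma\sum_{j\in\cB}K_j\bar f_j^2\Bigr),
\end{equation}
where $C$ depends only on $M$.
\end{lemma}

\begin{proof}
Let $U=\bigcup_{j\in\cB}F_j$. Since $\rho=o(1)$, the binomial variable $|F_i\cap U|$ has mean at least $\rho w_i/2$ for $i\in\cA$. By a Chernoff bound we may assume that
\begin{equation}\label{eq:many}
 |F_i\cap U|\ge\rho w_i/4\ge\rho K_i/8\qquad(i\in\cA).
\end{equation}
For $j\in\cB$, condition on $F_j$. Then $\sum_{i\in\cA}w_i|F_i\cap F_j|$ is a sum of independent terms in $[0,w_j]$, with mean $K_jn^{-1}\sum_{i\in\cA}w_i^2$. Such a sum exceeds twice its mean plus $w_j(\log n)^2$ with probability at most $e^{-(\log n)^2}$. So we may also assume that
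\begin{equation}\label{eq:few}
 \sum_{i\in\cA}K_i|F_i\cap F_j|\le4\sigma K_j\qquad(j\in\cB).
\end{equation}

Average the inequality $\bar f_i^2\le2(f(v)-\bar f_i)^2+2f(v)^2$ over $v\in F_i\cap U$. By \eqref{eq:many},
\[
 K_i^2\bar f_i^2\le\frac{16}\rho\Bigl(\cE_i(f)+K_i\sum_{j\in\cB}\sum_{v\in F_i\cap F_j}f(v)^2\Bigr).
\]
In the inner sum use $f(v)^2\le2(f(v)-\bar f_j)^2+2\bar f_j^2$. Each vertex is in at most $M$ features of $\cA$, and $K_i\le2K_j$. Together with \eqref{eq:few}, this gives
\[
 \sum_{i\in\cA}K_i\sum_{v\in F_i\cap F_j}f(v)^2\le4M\cE_j(f)+8\sigma K_j\bar f_j^2\qquad(j\in\cB).
\]
Sum over $j$ and apply \eqref{eq:mult}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nash}]
We apply Lemma~\ref{lem:transfer} to at most $n$ pairs of families, so with high probability all the applications are valid. We first show that for some $\zeta=\zeta(\beta)>0$,
\begin{equation}\label{eq:small}
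 \sum_{w_j\le\sqrt n}N_j(f)\le n^{-\zeta}\bigl(\theta_n\cE(f)+N(f)\bigr).
\end{equation}

Begin with the features that are not large. Let $U$ be the union of the features with $w_j>\sqrt n$. By \eqref{eq:sums} and Lemma~\ref{lem:geometry}(i), $n/|U|=n^{(\beta-1)/2+o(1)}$. Also $\sum_{v\in U}f(v)^2\le2n^{-1/2}N(f)$. If $z$ is the minimizer in \eqref{eq:poincare}, then $|U|z^2\le2\sum_{v\in U}[(f(v)-z)^2+f(v)^2]$. Hence
\[
 \sum_{v\in\cC}f(v)^2\le2\sum_{v\in\cC}(f(v)-z)^2+2nz^2
 \le n^{(\beta-1)/2+o(1)}\bigl(\cE(f)+n^{-1/2}N(f)\bigr).
\]
The sum of $N_j(f)$ over $w_j\le n^\alpha$ is at most $Cn^\alpha\log n$ times the left side. Our choice of $\alpha$ gives
\[
 \alpha+(\beta-1)/2<1-1/\beta<1/2 ,
\]
so these features obey a bound of the form \eqref{eq:small}.

Next fix $b\in(1,2/\beta)$, and note that $b(\beta-1)<1$. For $n^\alpha\le s\le\sqrt n$, take $\cA=\{i:s<w_i\le2s\}$ and $\cB=\{j:w_j>s^b\}$. By \eqref{eq:sums}, $\rho=n^{o(1)}s^{-b(\beta-1)}$ and $\sigma\le n^{o(1)}s^{2-\beta}$. In particular $\rho s$ is at least a positive power of $n$, and Lemma~\ref{lem:transfer} applies. Since $\sum_{j\in\cB}K_j\bar f_j^2\le2s^{-b}N(f)$, it yields
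\[
 \sum_{s<w_i\le2s}N_i(f)\le n^{o(1)}\bigl(n^{b(\beta-1)/2}\cE(f)+n^{-\alpha(b-1)(2-\beta)}N(f)\bigr).
\]
Here $b(\beta-1)/2<1-1/\beta$. Summing over $O(\log n)$ dyadic values of $s$ proves \eqref{eq:small}.

Decrease $\zeta$ if necessary, so that $w_r>\sqrt n$ for all $r\le n^\zeta$. For such $r$, take $\cB=\{1,\ldots,r\}$ and $\cA=\{i>r:w_i>\sqrt n\}$. The lemma applies because $\rho\sqrt n\ge w_1/\sqrt n$. With $\eta=(1-1/\beta)/2$, the bound \eqref{eq:potter} gives $w_r\ge a_nr^{\eta-1}/C$. Thus $1/\rho\le n/(rw_r)\le Cr^{-\eta}\theta_n$. Moreover $\sigma\rho^{-1}\sum_{j\le r}K_j\le2n\sigma\le Ca_n^2$, and
\[
 \sum_{j\le r}N_j(f)\le M\cE(f)+Ca_n^2\max_{j\le r}\bar f_j^2 .
\]
Add this to \eqref{eq:transfer} and \eqref{eq:small}, and absorb the term $n^{-\zeta}N(f)$. Since $n^{-\zeta}\le r^{-\eta}$, we get
\[
 N(f)\le Cr^{-\eta}\theta_n\cE(f)+Ca_n^2\max_{j\le r}\bar f_j^2 .
\]
All degrees in $F_j$ are at least $K_j-1$. For $j\le r$ this gives
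\[
 |\bar f_j|\le\frac{\vol(\cC)}{K_j(K_j-1)}\|f\|_{\ell^1(\pi)}\le Cr^2\|f\|_{\ell^1(\pi)} .
\]
Dividing the bound on $N(f)$ by $\vol(\cC)\sim Za_n^2$, we conclude that
\[
 \|f\|_{\ell^2(\pi)}^2\le Cr^{-\eta}\cQ_n(f)+Cr^4\|f\|_{\ell^1(\pi)}^2\qquad(1\le r\le n^\zeta).
\]
For $r>n^\zeta$, the bound $\min\pi\ge n^{-2}$ gives $\|f\|_{\ell^2(\pi)}^2\le r^{2/\zeta}\|f\|_{\ell^1(\pi)}^2$. Choosing $r=\lceil(C/u)^{1/\eta}\rceil$ proves \eqref{eq:nash}.

It remains to deduce \eqref{eq:ultra}. Let $g_k=h^n_k(v,\cdot)$ and $y_k=\|g_k\|^2_{\ell^2(\pi)}=h^n_{2k}(v,v)$. Then $\|g_k\|_{\ell^1(\pi)}=1$. Laziness gives $y_k-y_{k+1}\ge\cQ_n(g_k)/\theta_n$. As long as $y_k\ge2C$, we can take $u=(2C/y_k)^{1/\kappa}$ in \eqref{eq:nash} to get $\cQ_n(g_k)\ge\frac12y_k(y_k/2C)^{1/\kappa}$. By convexity,
\[
 y_{k+1}^{-1/\kappa}-y_k^{-1/\kappa}\ge\kappa^{-1}y_k^{-1-1/\kappa}(y_k-y_{k+1})\ge1/(C'\theta_n)
\]
for a constant $C'$. Hence $y_k\le\max\{2C,(C'\theta_n/k)^\kappa\}$. Cauchy--Schwarz extends this bound to $h^n_{2k}(u,v)$, and $\max_{u,v}h^n_l(u,v)$ is nonincreasing in $l$.
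\end{proof}

\section{Explosion}\label{sec:explosion}

The rates \eqref{eq:rates} define a minimal chain on $\NN$, which is killed if it makes infinitely many jumps in finite time. On the graph, let $\mathcal N_n$ be the expected number of changes of label in $\lfloor\theta_n\rfloor$ steps of the stationary walk, given the incidences.

\begin{theorem}\label{thm:explosion}
Assume \eqref{eq:hyp}. For almost every $\Gamma$, the minimal chain is nonexplosive if $\beta\le3/2$, and its transition function is then $H_t$. If $\beta>3/2$, it explodes almost surely from every state. The sequence $\mathcal N_n$ is tight if $\beta<3/2$, and $\mathcal N_n=n^{2-3/\beta+o_\PP(1)}$ if $\beta\ge3/2$.
\end{theorem}

\begin{proof}
The jump chain is the walk on $\NN$ with conductances $\mu_iq_{ij}$. By Dirichlet's principle \cite[Chapter 2]{LP}, it is transient if and only if $(g_1-g_\infty)^2/\cQ(g)$ is bounded over nonconstant, eventually constant $g$. Here $g_\infty$ denotes the eventual value. We may replace $\cQ$ by $\widetilde\cQ$. By \eqref{eq:diagonal}, the supremum is then $\sum_k(e_k(1)-e_k(\infty))^2/\gamma_k$. For $k\ge2$ the summand equals
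\[
 \frac{Zx_k^2}{\gamma_kZ_kZ_{k-1}}\asymp k^{3/\beta-3},
\]
because $x_k\asymp k^{-1/\beta}$, $Z_k\asymp k^{1-2/\beta}$ and $\gamma_k\asymp k^{1-1/\beta}$. So the jump chain is transient exactly when $\beta>3/2$.

A recurrent jump chain rules out explosion. Testing the form against $\one_{\{i\}}$ shows that $H_t$ solves the backward equation. It therefore dominates the minimal transition function \cite[Section 2.8]{No}, and the two agree when the latter has total mass one. In the transient case, let $G(i,j)$ be the expected time that the minimal chain from $i$ spends at $j$. Reversibility gives $\mu_iG(i,j)=\mu_jG(j,i)\le\mu_jG(i,i)$. The expected lifetime is thus at most $G(i,i)/\mu_i<\infty$.

Let $B_n$ count the edges of $\cC$ whose endpoints have different labels. Then $\mathcal N_n=\lfloor\theta_n\rfloor B_n/\vol(\cC)\sim nB_n/(Za_n^3)$. If such an edge lies in $F_j$, one of its endpoints is in $U_{j-1}$. By \eqref{eq:potter}, for small $\eta>0$,
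\begin{align*}
 \EE B_n\le\sum_j\EE\bigl[K_j|F_j\cap U_{j-1}|\bigr]&\le\sum_j(w_j+w_j^2)\sum_{i<j}p_i\\
 &\le n^{1+o(1)}+C_\eta\frac{a_n^3}n\sum_{j\le m}j^{1-3/\beta+3\eta}.
\end{align*}
Hence $\EE B_n=O(a_n^3/n)$ for $\beta<3/2$, and $\EE B_n\le n^{1+o(1)}$ otherwise. Conversely, $\cC$ is connected, so $B_n+1$ is at least the number of labels in use. The proof of Lemma~\ref{lem:geometry}(i) works with any small $\delta>0$ in place of $\alpha$. It shows that all $n^{1-\beta\delta+o(1)}$ features with $w_j>n^\delta$ occur as labels. Thus $B_n\ge n^{1-o_\PP(1)}$.
\end{proof}

For $\beta>3/2$ the rates alone therefore do not determine the scaling limit. The maximal domain in \eqref{eq:form} specifies how the process returns from infinity.

\section{Lighter tails}\label{sec:light}

The following bound holds on any finite connected graph. It says that a typical start mixes over the vertices of small degree, whatever traps lie elsewhere.

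\begin{lemma}\label{lem:trace}
Consider a connected graph on a set $V$ with $2\le|V|\le n$ and average degree $\bar d$. Suppose that $\min_z\sum_v(f(v)-z)^2\le\Pi\,\cE(f)$ for all $f$, and that $A=\{v:d(v)\le s\}$ is nonempty. Put $k=\lceil6s\Pi\log n\rceil$. For integers $1\le h\le t/2$, the lazy walk satisfies
\[
 \frac1{|V|}\sum_v\|P^t(v,\cdot)-\pi\|_{\TV}\le1-\pi(A)+\frac{\bar d}s+\frac{\bar dk}h+\frac{2h}{t\sqrt{\pi(A)}}+\frac2n .
\]
\end{lemma}

\begin{proof}
The walk observed only on $A$ is lazy and reversible for $\pi_A=\pi(\cdot\mid A)$. Its Dirichlet form at $f$ is $\cE(\tilde f)/(2\vol(A))$, where $\tilde f$ is the harmonic extension. Its relaxation time is therefore at most $2s\Pi$. Let $\tau$ be the time of the $k$th return to $A$. Since $\min\pi_A\ge n^{-2}$, the spectral bound on mixing \cite[Chapter 12]{LPW} shows that $X_\tau$ is within distance $1/n$ of $\pi_A$, from every start in $A$. Kac's formula gives $\EE_{\pi_A}\tau=k/\pi(A)$. Consequently
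\[
 \frac1{|V|}\sum_{v\in A}\PP_v(\tau>h)\le\frac1{h|V|}\sum_{v\in A}d(v)\,\EE_v\tau=\frac{\bar dk}h .
\]

Let $g$ be an indicator function, and set $G=\sum_{j=t-h}^{t-1}|P^jg-P^{j+1}g|$. Because $\lambda^j(1-\lambda)\le1/(j+1)$ on $[0,1]$, we have $\|G\|_{\ell^2(\pi)}\le2h/t$. For $v\in A$, the strong Markov property gives
\[
 |P^tg(v)-\EE_vP^tg(X_\tau)|\le\PP_v(\tau>h)+\EE_v\min\{1,G(X_\tau)\}.
\]
Replace the law of $X_\tau$ by $\pi_A$ in both places, and use $\pi_A(G)\le\|G\|_{\ell^2(\pi)}/\sqrt{\pi(A)}$. Maximizing over $g$ yields
\[
 \|P^t(v,\cdot)-\pi_AP^t\|_{\TV}\le\PP_v(\tau>h)+\frac{2h}{t\sqrt{\pi(A)}}+\frac2n .
\]
Finally $\|\pi_AP^t-\pi\|_{\TV}\le1-\pi(A)$, and at most a fraction $\bar d/s$ of the vertices lie outside $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
In both cases Lemma~\ref{lem:koval} allows us to take $\Pi=C(\log n)^6$.

(a) Here we do not condition on the weights. The degree of a fixed vertex $v$ is at most $\sum_j\one_{\{v\in F_j\}}(K_j-1)$. The terms with $W_j\le B$ have a sum with second moment at most $C_B$. The others have total mean at most $\EE[W^2;W>B]$. So the degree is uniformly integrable in $n$. With $s=\log\log n$ we get $\bar d=O_\PP(1)$ and $\pi(A)\probto1$. Apply Lemma~\ref{lem:trace} with $h=\lfloor(\log n)^{15/2}\rfloor$ and $t=\lceil(\log n)^8\rceil$.

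(b) Condition on $\Gamma$ as before. Now $w_j^2\le Cn/j$ for all $j$, and $w_j^2\sim c_0n/j$ when $j\to\infty$ and $j/n\to0$. Hence $\sum_jw_j^2\sim c_0n\log n$, and for $0<y<1/2$,
\[
 \sum_{w_j>n^y}w_j^2\sim(1-2y)\,c_0n\log n,\qquad\sum_{w_j>n^y}p_j=O(n^{-y}).
\]
Fix $\delta>0$. As in Lemma~\ref{lem:geometry}(i), the features with $w_j>n^\delta$ lie in $\cC$ and satisfy $K_j\sim|V_j|\sim w_j$ uniformly, with high probability. The remaining ones contribute at most $(2\delta c_0+o(1))n\log n$ to $\EE\sum_jK_j^2$. Use $\vol(V_j)\ge|V_j|(K_j-1)$ and $\vol(\cC)\le\sum_jK_j^2$, and let $\delta\to0$. We obtain $\vol(\cC)\sim c_0n\log n$ in probability, and
\[
 \pi(U^y)\probto1-2y,\qquad\text{where }U^y=\bigcup_{w_j>n^y}F_j .
\]

Let $0<y<\min\{u,1/2\}$. Vertices outside $U^y$ have degree at most $s=Cn^y\log n$. Apply Lemma~\ref{lem:trace} with $t=\lfloor n^u\rfloor$ and $h=\lfloor n^{(u+y)/2}\rfloor$. Since $\bar d=O_\PP(\log n)$, the mean distance is at most $1-2y+o(1)$. This settles the case $u\ge1/2$, and gives the upper bound $1-2u+o(1)$ otherwise.

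Now let $u<y<1/2$. Until it hits $U^y$, the walk from a uniform vertex of $G_n$ agrees with the walk on the graph generated by the features with $w_j\le n^y$. That walk is independent of $U^y$. So the probability of hitting $U^y$ within $n^u$ steps is $O(n^{u-y})$. As $|\cC|\ge n/C$, the distance from $v_n$ is at least $\pi(U^y)-o_\PP(1)=1-2y-o_\PP(1)$. Let $y\downarrow u$. The distance is bounded, so this lower bound and the upper bound on its mean give convergence in probability.
\end{proof}

\end{document}
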